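\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem*{thmA}{Theorem A}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\loc}{\mathrm{loc}}

\title{A short proof of instantaneous loss of regularity\\
in transport equations, with a steady velocity field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Crippa, Elgindi, Iyer and Mazzucato proved that every non-constant datum in
$H^1_{\loc}(\R^d)$, $d\ge2$, is instantly transported out of $H^1_{\loc}$ by
some compactly supported divergence-free field which is smooth except at one
point and lies in $W^{r,p}$ for all $p<\infty$ and $r<1+d/p$. We give a short
elementary proof. Our field is explicit and independent of time. Up to a
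translation and a permutation of the coordinates, it is also independent of the
datum. The same field destroys $H^\sigma_{\loc}$ regularity for every
$\sigma>1/2$.
\end{abstract}

\section{Introduction}

Let $d\ge2$ and let $v$ be a bounded divergence-free vector field. We consider
\begin{equation}\label{eq:T}
 \partial_t\rho+v\cdot\nabla\rho=0\quad\text{in }\R^d\times(0,\infty),
 \qquad \rho(\cdot,0)=\bar\rho .
\end{equation}
A \emph{weak solution} is a function
$\rho\in L^\infty([0,\infty);L^2_{\loc}(\R^d))$ that satisfies \eqref{eq:T} in
the sense of distributions. As usual, statements about every time $t$ refer to
the representative that is continuous in $t$ with values in $L^2_{\loc}$.
We give a new proof of the following result of Crippa, Elgindi, Iyer and
Mazzucato \cite[Theorem~1.1]{CEIM}.

\begin{thmA}
Let $\bar\rho\in H^1_{\loc}(\R^d)$ be non-constant. There is a compactly
supported divergence-free field $v\in L^\infty([0,\infty)\times\R^d)$ such that:
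\begin{enumerate}
\item[(a)] $v$ is smooth except at one point of $\R^d$, and
$v\in L^\infty([0,\infty);W^{r,p}(\R^d))$ for every $1\le p<\infty$ and
$r<1+d/p$;
\item[(b)] the unique weak solution of \eqref{eq:T} satisfies
$\rho(\cdot,t)\notin H^1_{\loc}(\R^d)$ for every $t>0$.
\end{enumerate}
\end{thmA}

\paragraph{Previous results.}
Equation \eqref{eq:T} is well posed for Sobolev fields by DiPerna and Lions
\cite{DL}, but Jabin \cite{Ja} showed that the flow need not be Sobolev.
Alberti, Crippa and Mazzucato \cite{ACM} constructed a field, bounded in
$W^{1,p}$ for every $p<\infty$, and one smooth datum that instantly leaves every
$H^\sigma$, $\sigma>0$. Ghisi and Gobbino \cite{GG} showed that such a loss is
generic in the sense of Baire. Bru\`e and Nguyen \cite{BN} showed that some
Sobolev regularity survives if $\nabla v$ is exponentially integrable. Marconi
\cite{Ma} found a steady planar field, in $W^{1,p}_{\loc}$ for every $p<\infty$,
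whose flow is not in $BV_{\loc}$ at any positive time.

To our knowledge, Theorem~A is the best known result for an arbitrary prescribed
datum, and its only proof is the one in \cite{CEIM}, which is also outlined in
the survey \cite{CCIM}. That proof first shows that one of $4d$ trigonometric
shears on the torus increases the $H^1$ norm. It transplants this shear to an
annular track in $\R^d$ by a volume-preserving map, extends it to a compactly
supported divergence-free field, and uses a second flow to bring a good piece of
the track back to the unit cube. This is iterated in time, each shear being
chosen according to the current solution. The resulting fields are then rescaled
to a sequence of cubes, chosen inductively according to the datum.

\paragraph{What is new.}
We replace this construction by one formula. Fix
$\psi\in C_c^\infty((-2,2)^d)$ with $\psi(x)=x_1x_2$ on $(-1,1)^d$, and let
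$u=(\partial_2\psi,-\partial_1\psi,0,\dots,0)$. The field $u$ is divergence
free, and on $(-1,1)^d$ it is the linear saddle $(x_1,-x_2,0,\dots,0)$. Define
\begin{equation}\label{eq:V}
 V=\sum_{n\ge1}V_n,\qquad
 V_n(x)=n^2\,2^{-n}\,u\bigl(2^n(x-c_n)\bigr),\qquad c_n=6\cdot2^{-n}e_1 .
\end{equation}

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item[(a)] The field $V$ is bounded, compactly supported, divergence free and
smooth on $\R^d\setminus\{0\}$. It belongs to $W^{r,p}(\R^d)$ for every
$1\le p<\infty$ and $r<1+d/p$.
\item[(b)] Let $\bar\rho\in H^1_{\loc}(\R^d)$. For almost every $a\in\R^d$ with
$\partial_2\bar\rho(a)\ne0$, the unique weak solution of \eqref{eq:T} with
$v(x,t)=V(x-a)$ satisfies $\rho(\cdot,t)\notin H^1_{\loc}(\R^d)$ for every
$t>0$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:main} implies Theorem~A. Indeed, if $\bar\rho$ is not constant,
then some $\partial_j\bar\rho$ is nonzero on a set of positive measure, and after
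permuting the coordinates we may assume $j=2$.

The idea is as follows. A saddle of rate $A$, run for time $t$, multiplies
$|\partial_2\bar\rho|^2$ by exactly $e^{2At}$ on a slab that fills the fraction
$e^{-At}$ of its cube. The net gain is $e^{At}$, provided that the slab carries
its share of $|\partial_2\bar\rho|^2$. Almost every translation achieves this
for infinitely many of the cubes.

Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}. Beyond the method of
characteristics for smooth fields and basic measure theory, the proof uses only
the interpolation inequality
\begin{equation}\label{eq:interp}
 \|F\|_{W^{k+\theta,p}}\le C\,\|F\|_{W^{k,p}}^{1-\theta}\,
 \|F\|_{W^{k+1,p}}^{\theta},\qquad k=0,1,2,\dots,\quad 0<\theta<1,
\end{equation}
which is immediate when the fractional spaces are defined by interpolation, as in
\cite{CEIM}. Section~\ref{sec:more} contains two by-products that are not needed
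for Theorem~A.

\paragraph{Ideas taken from earlier work.}
Placing accelerated flows on disjoint shrinking cubes is the scheme of
\cite{ACM,CEIM}, and the rate $\log^2(1/\lambda)$ on a cube of side $\lambda$ is
the choice made in \cite{CEIM}. Gradient growth at a hyperbolic stagnation point
is classical. For its role in loss of regularity, see Bahouri and Chemin
\cite{BC} and Jeong \cite{Je}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\paragraph{Step 1. The field.}
Each $V_n$ is smooth, divergence free and compactly supported in the open cube
$Q_n=c_n+2^{-n}(-2,2)^d$. These cubes shrink to the origin. They are disjoint,
because $4\cdot2^{-n}<x_1<8\cdot2^{-n}$ on $Q_n$. The series \eqref{eq:V}
converges uniformly and is locally finite on $\R^d\setminus\{0\}$. So $V$ is
bounded, compactly supported, divergence free, and smooth away from $0$.
By scaling,
\[
 \|V_n\|_{W^{r,p}}\le C_{r,p}\;n^2\,2^{-n(1+d/p-r)}
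\]
for integers $r\ge0$, and by \eqref{eq:interp} the same bound holds for all real
$r\ge0$. The right side is summable when $r<1+d/p$. This proves (a); the case
$r<0$ follows from the case $r=0$.

\paragraph{Step 2. The solution.}
In this step and the next we take $v=V$. By Step~1, $V$ generates a smooth
volume-preserving flow $(X_t)_{t\in\R}$ on $\R^d\setminus\{0\}$, which maps each
$Q_n$ onto itself and fixes all other points. The unique weak solution is given
by
\begin{equation}\label{eq:char}
 \rho(X_t(x),t)=\bar\rho(x).
\end{equation}
This is standard \cite{DL}, but here is a direct verification. Define $\rho$ by
\eqref{eq:char}, and let $\rho_N$ be the solution for the smooth field
$V_1+\dots+V_N$. These fields converge uniformly to $V$, and
\[
 \sup_{t\ge0}\|\rho(\cdot,t)-\rho_N(\cdot,t)\|_{L^2}
 \le2\|\bar\rho\|_{L^2(\bigcup_{n>N}Q_n)}\longrightarrow0 .
\]
So $\rho$ is a weak solution, continuous in time with values in $L^2_{\loc}$.
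Conversely, test any weak solution $\tilde\rho$ with
$\eta(t)\varphi(X_{-t}(x))$, where $\eta\in C_c^\infty([0,\infty))$ and
$\varphi\in C_c^\infty(\R^d\setminus\{0\})$. This gives
$\int\tilde\rho(X_t(x),t)\varphi(x)\,dx=\int\bar\rho\,\varphi\,dx$ for almost
every $t$. Hence $\tilde\rho=\rho$ almost everywhere.

\paragraph{Step 3. Stretching a thin slab.}
For $s>0$ consider the slabs
\[
 R_{n,s}=c_n+2^{-n}\Bigl((-e^{-sn^2},e^{-sn^2})\times(-1,1)^{d-1}\Bigr)
 \subset Q_n,\qquad |R_{n,s}|\ge2^{-nd}e^{-sn^2}.
\]
Let $0<t<s$ and $c_n+y\in R_{n,s}$. Then
\begin{equation}\label{eq:flow}
 X_\tau(c_n+y)=c_n+\bigl(e^{\tau n^2}y_1,\;e^{-\tau n^2}y_2,\;y_3,\dots,y_d\bigr),
 \qquad 0\le\tau\le t .
\end{equation}
Indeed, the curve on the right stays in $c_n+2^{-n}(-1,1)^d$, and in that cube
$V(c_n+z)=n^2(z_1,-z_2,0,\dots,0)$.

Suppose that $\rho(\cdot,t)\in H^1_{\loc}$. By \eqref{eq:char} and
\eqref{eq:flow},
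$(\partial_2\rho)(X_t(x),t)=e^{tn^2}\partial_2\bar\rho(x)$ for almost every
$x\in R_{n,s}$. Since $X_t$ preserves volume and maps $R_{n,s}$ into $Q_n$,
\[
 \int_{Q_n}|\partial_2\rho(\cdot,t)|^2
 \;\ge\;e^{2tn^2}\int_{R_{n,s}}|\partial_2\bar\rho|^2
 \;\ge\;2^{-nd}e^{(2t-s)n^2}\cdot
 \frac1{|R_{n,s}|}\int_{R_{n,s}}|\partial_2\bar\rho|^2 .
\]
The left side is bounded in $n$. If we choose a rational $s\in(t,2t)$, then
$2^{-nd}e^{(2t-s)n^2}\to\infty$. We have proved: \emph{if
$\rho(\cdot,t)\in H^1_{\loc}$ for some $t>0$, then}
\begin{equation}\label{eq:key}
 \lim_{n\to\infty}\frac1{|R_{n,s}|}\int_{R_{n,s}}|\partial_2\bar\rho|^2=0
 \qquad\text{\emph{for some rational} }s>0 .
\end{equation}

\paragraph{Step 4. The translation.}
Let $f=|\partial_2\bar\rho|^2\in L^1_{\loc}$ and
\[
 f_{n,s}(a)=\frac1{|R_{n,s}|}\int_{R_{n,s}}f(a+y)\,dy .
\]
Fix $s>0$. By Fubini's theorem and the continuity of translations in $L^1$, for
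every ball $B$,
\begin{equation}\label{eq:L1}
 \|f_{n,s}-f\|_{L^1(B)}\le\sup_{y\in Q_n}\|f(\cdot+y)-f\|_{L^1(B)}
 \longrightarrow0\qquad(n\to\infty).
\end{equation}
So a subsequence of $(f_{n,s})_n$ converges to $f$ almost everywhere, and
therefore
\[
 N_s=\bigl\{a:\ f(a)>0\ \text{ and }\ \lim_{n\to\infty}f_{n,s}(a)=0\bigr\}
\]
is a null set. Thus almost every $a$ with $f(a)>0$ lies in no $N_s$ with $s$
rational. For such $a$, the datum $\bar\rho(a+\cdot)$ does not satisfy
\eqref{eq:key}. Now $\rho$ solves \eqref{eq:T} with field $V(\cdot-a)$ and datum
$\bar\rho$ exactly when $\rho(a+\cdot,t)$ solves it with field $V$ and datum
$\bar\rho(a+\cdot)$. By Steps~2 and~3, this solution is unique and lies outside
$H^1_{\loc}$ for every $t>0$. This proves (b). \qed

\section{Two by-products}\label{sec:more}

The argument of \cite{CEIM} gives loss of $H^\sigma_{\loc}$ regularity only for
$\sigma\ge1$. Using finite differences in Steps~3 and~4, we reach every
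$\sigma>1/2$.

\begin{proposition}\label{prop:frac}
Let $\bar\rho\in H^1_{\loc}(\R^d)$. For almost every $a$ with
$\partial_2\bar\rho(a)\ne0$, the solution of \eqref{eq:T} with $v=V(\cdot-a)$
satisfies $\rho(\cdot,t)\notin W^{\sigma,q}_{\loc}(\R^d)$ for all $t>0$,
$1<q<\infty$ and $1/q<\sigma\le1$.
\end{proposition}

\begin{proof}
Let $R^-_{n,s}=R_{n,s}\cap\{x_2<0\}$. Then $|R^-_{n,s}|\ge2^{-nd}e^{-sn^2}$ and
$R^-_{n,s}+2^{-n}e_2\subset R_{n,s}$. Put
\[
 g_n(x)=2^n\,|\bar\rho(x+2^{-n}e_2)-\bar\rho(x)|,\qquad
 g_{n,s}(a)=\frac1{|R^-_{n,s}|}\int_{R^-_{n,s}}g_n(a+y)\,dy .
\]
Difference quotients of a Sobolev function converge to its derivative, so
$g_n\to g:=|\partial_2\bar\rho|$ in $L^1_{\loc}$. As in \eqref{eq:L1}, for every
ball $B$,
\[
 \|g_{n,s}-g\|_{L^1(B)}\le\|g_n-g\|_{L^1(B+Q_n)}
 +\sup_{y\in Q_n}\|g(\cdot+y)-g\|_{L^1(B)}\longrightarrow0 .
\]
Hence, for almost every $a$ with $g(a)>0$, there is no rational $s>0$ with
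$g_{n,s}(a)\to0$. Fix such an $a$, and translate so that $a=0$.

Suppose that $\rho(\cdot,t)\in W^{\sigma,q}_{\loc}$, with $t,q,\sigma$ as in the
statement. Choose a rational $s\in(t,\sigma qt)$ and set
$\delta_n=2^{-n}e^{-tn^2}$. By \eqref{eq:flow},
$X_t(x+2^{-n}e_2)=X_t(x)+\delta_ne_2$ for $x\in R^-_{n,s}$. So \eqref{eq:char}
and H\"older's inequality give
\[
 2^{-n}|R^-_{n,s}|^{1/q}\,g_{n,s}(0)
 \le2^{-n}\|g_n\|_{L^q(R^-_{n,s})}
 \le\|\rho(\cdot+\delta_ne_2,t)-\rho(\cdot,t)\|_{L^q(Q_n)}
 \le C\delta_n^\sigma .
\]
The last step applies the standard bound
$\|F(\cdot+h)-F\|_{L^q}\le C|h|^\sigma\|F\|_{W^{\sigma,q}}$, which follows by
interpolation between $\sigma=0$ and $\sigma=1$, to a fixed cutoff of
$\rho(\cdot,t)$. Therefore
\[
 g_{n,s}(0)\le C\,2^{n(1+d/q)}\,e^{-(\sigma t-s/q)n^2}\longrightarrow0,
\]
which contradicts the choice of $a$.
\end{proof}

It is asked in \cite[Section~4]{CEIM} whether a single field can destroy the
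regularity of ``(almost) all'' data. The field $V$, with no translation, does so
for almost all data in the following sense.

\begin{proposition}\label{prop:generic}
Fix $\phi\in C_c^\infty(\R^d)$ with $\phi(x)=x_2$ near $0$, and let
$\bar\rho\in H^1_{\loc}(\R^d)$. For all but countably many $\lambda\in\R$, the
solution with field $V$ and datum $\bar\rho+\lambda\phi$ lies outside
$H^1_{\loc}(\R^d)$ for every $t>0$.
\end{proposition}

\begin{proof}
If this solution is in $H^1_{\loc}$ at some positive time, then
$\bar\rho+\lambda\phi$ satisfies \eqref{eq:key}. Since $\partial_2\phi=1$ near
$0$, it follows that
$\lambda=-\lim_n|R_{n,s}|^{-1}\int_{R_{n,s}}\partial_2\bar\rho$ for some rational
$s>0$. Each $s$ gives at most one value of $\lambda$.
\end{proof}

We do not settle the question for \emph{all} non-constant data. Under $V$, a
datum in $H^1_{\loc}$ that is constant near the origin stays in $H^1_{\loc}$.

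\end{document}
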